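\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HK}{H_{\mathrm{Kh}}}
\newcommand{\co}{\,\#\,}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}

\title{Large torsion in Khovanov cohomology without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by hand and over the integers, of the theorem of Mukherjee and Sch\"utz that the Khovanov cohomology of their link $L_3^k$ has direct summands $\Z/3^l\Z$ for $l=1,\ldots,k$. The same calculation produces links with summands of order any power of $2$, $5$ or $7$.
\end{abstract}

\maketitle

\section{Introduction}

The Khovanov cohomology \cite{Kho00} of a link is a bigraded abelian group whose Euler characteristic is the Jones polynomial, so its torsion is information which the polynomial does not see. Torsion of order $2$ is common, while the first examples of other orders came from computer searches such as \cite{BN07,MPS}. In one such search Mukherjee \cite{Muk} noticed that connected sums can raise the order of odd torsion, and he made a conjecture about the following links.

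Let $L_3$ be the closure of $(\sigma_1\sigma_2\sigma_3)^4\sigma_1\sigma_2$. Its components are a torus knot $T(3,4)$ and an unknot. Put
\[
L_3^0=T(2,3),\qquad L_3^k=L_3\co L_3^{k-1},
\]
where the unknot component of the new factor is joined to the trefoil if $k=1$, and otherwise to the $T(3,4)$ component of the first factor of $L_3^{k-1}$.

Mukherjee and Sch\"utz \cite{MS} proved the conjecture: the Khovanov cohomology of $L_3^k$ has a direct summand $\Z/3^l\Z$ for every $l\in\{1,\ldots,k\}$. They simplify the complex of $L_3$ by a computer-assisted run of Bar-Natan's algorithm, localize at $3$, split off a bimodule complex at each end, and decompose the tensor products of these pieces. We prove their theorem directly, in the following form.

\begin{theorem}\label{thm:main}
Let $1\leq l\leq k$. Then $\HK^{9l+3}(L_3^k)$ has a direct summand $\Z/(2\cdot 3^l)\Z$, and hence a direct summand $\Z/3^l\Z$.
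\end{theorem}

It is enough to know the top cohomology group of $L_3$, because top cohomology is multiplicative under connected sum. We obtain this group from that of the Hopf link. Basepoints on the four strands of the braid act on it by operators satisfying $x_4=x_1-x_2+x_3$. The first three strands belong to one component, which forces $x_1=-x_2=x_3$. So $x_4=3x_3$, and a rank count shows that there are no further relations.

By further computer calculations, \cite{MS} also obtains all powers of $5$ and $7$, using analogues of $L_3$ on six and eight strands. We prove nothing about those particular links, but $L_3$ alone already gives such torsion.

\begin{theorem}\label{thm:other}
For every $r\geq1$ and either sign there is a link whose Khovanov cohomology has a direct summand $\Z/(3^r\pm1)\Z$. In particular, $\Z/p^k\Z$ occurs as a direct summand for all $k\geq 1$ and $p\in\{2,5,7\}$.
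\end{theorem}

The occurrence of these groups is not new. Kegel \cite{Keg} recently realized every finite abelian group as a summand, using work of Liu and Liu for the powers of $2$. His odd torsion lies in a different family of links, and his proof builds on calculations of Manolescu and Neithalath \cite{MN} and of Ren \cite{Ren} for the torus links $T(2n,2n)$.

Several ideas below have earlier sources. From \cite{MS} we take the use of a basepoint on each component, the relation between the two actions which is to be proved, and the use of homological degree $0$ to reach $l<k$. The closest precedent for Section \ref{sec:L3} is \cite{Keg}, where the crossings next to a full twist are also smoothed, and a linear relation among the strands is combined with moving basepoints past crossings. That linear relation appears in Khovanov's description of the centre of the arc ring \cite{Kho04}. The study of the top cohomology of full twists through their turnback resolutions goes back to Sto\v{s}i\'c \cite{Sto}; see also Rozansky \cite{Roz}. No result of these papers is used. We rely only on the standard facts recalled in Sections \ref{sec:sum} and \ref{sec:tangles}.

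\section{The top cohomology of a connected sum}\label{sec:sum}

Let $R=\Z[X]/\langle X^2\rangle$. For a link diagram $D$ on the $2$-sphere, let $C(D)$ be Khovanov's cube complex before the shifts which depend on an orientation. A resolution with $r$ $1$-smoothings contributes, in homological degree $r$, a tensor product of copies of $R$, one for each circle. If $D$ is oriented and has $n_-$ negative crossings, then $\HK^i(D)=H^{i+n_-}(C(D))$. Multiplication by $X$ lowers the quantum degree by $2$, and a saddle map between two diagrams lowers it by $1$. We write $C[s]$ for the complex with $C[s]^i=C^{i-s}$.

A basepoint $u$ on $D$ gives a cochain map $x_u$, which multiplies by $X$ in the factor of the circle through $u$. This makes $C(D)$ a complex of free $R$-modules. If $v$ is obtained by moving $u$ along the link past one crossing, then
\begin{equation}\label{eq:slide}
x_v=-x_u\quad\text{on cohomology,}
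\end{equation}
since the reversed saddle at that crossing is a null-homotopy of $x_u+x_v$; see \cite[\S2.2]{BLS}. For the connected sum of two diagrams at their basepoints we have
\begin{equation}\label{eq:sum}
C(D\co D')\cong C(D)\otimes_R C(D')
\end{equation}
by \cite[Prop.~3.3]{Kho03}. This identification is made resolution by resolution, and respects the action of any other basepoints.

\begin{lemma}\label{lem:top}
Suppose that $C(D)$ has no cohomology above degree $a$, and $C(D')$ has none above degree $b$. Then $C(D\co D')$ has none above degree $a+b$, and
\[
H^{a+b}(C(D\co D'))\cong H^a(C(D))\otimes_R H^b(C(D')),
\]
compatibly with the action of all basepoints.
\end{lemma}

\begin{proof}
Truncate $C(D)$ by keeping only the cocycles in degree $a$ and nothing in higher degrees. A bounded complex of free $R$-modules which is exact above degree $a$ splits there, so the inclusion of the truncation is a homotopy equivalence over $R$. It also commutes with every basepoint action. The same applies to $C(D')$. We may therefore use the truncations in \eqref{eq:sum}, and for them the claim is the right exactness of the tensor product.
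\end{proof}

\begin{example}\label{ex:hopf}
Consider the closure of the $2$-braid $\sigma^N$ for $N=2,3$. The resolution in degree $N$ is a ring of $N$ circles, one of which contains both closing arcs. Its module is $\Z[y_1,\ldots,y_N]/\langle y_1^2,\ldots,y_N^2\rangle$. The $N$ incoming edges of the cube are splittings, with images $\langle y_i+y_{i+1}\rangle$, where indices are taken modulo $N$. So the top cohomology groups of the Hopf link and the trefoil are
\[
\HK^2(T(2,2))\cong R,\qquad \HK^3(T(2,3))\cong R/\langle 2X\rangle,
\]
and a basepoint on either closing arc acts as $X$.
\end{example}

\section{A recap of Bar-Natan's tangle complexes}\label{sec:tangles}

Bar-Natan \cite{BN05} defines $C(T)$ for a tangle diagram $T$ as a complex of crossingless tangles and cobordisms. Gluing tangles corresponds to a tensor product of complexes. Hence a homotopy equivalence of tangle complexes induces one after any completion to a link diagram, and this commutes with basepoint actions and saddles outside the tangle. If two oriented tangle diagrams $T$ and $T'$ are isotopic relative to the boundary, then
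\[
C(T)\simeq C(T')[\,n_-(T)-n_-(T')\,],
\]
up to a quantum shift which depends only on their numbers of positive and negative crossings. Finally, by \cite{BN07}, a closed circle can be replaced by two summands labelled $1$ and $X$ (delooping), and two summands joined by an isomorphism can be cancelled (Gaussian elimination).

The $0$-smoothing of $\sigma_j$ is the identity tangle, and its $1$-smoothing is the tangle $e_j$ with a cap and a cup in positions $j,j+1$. For $\sigma_j^{-1}$ the roles are exchanged.

\begin{example}\label{ex:half}
The only term of $C(\sigma_1\sigma_2\sigma_1)$ in degree $3$ is $e_1e_2e_1$. The saddle $e_1e_1\to e_1e_2e_1$ merges a closed circle with the third strand, so it is an isomorphism on the summand labelled $1$. After cancelling, we are left with a complex in degrees $0$ to $2$. Consequently the closure of the $3$-braid $(\sigma_1\sigma_2\sigma_1)^3$ has no Khovanov cohomology above degree $6$.
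\end{example}

\begin{example}\label{ex:full}
Let $F=(\sigma_1\sigma_2\sigma_3)^4$ be the full twist on four strands. A cap or cup can be pulled through $F$, leaving a full twist on the other two strands. So $Fe_j$ and $e_jF$ are both isotopic to the tangle $E_j$ obtained from $e_j$ by inserting $\sigma^2$ into its two through strands, between the cap and the cup.

Orient the through strands in parallel, so that both crossings of $E_j$ are positive. In $Fe_j$ and $e_jF$, exactly one of the four strands of $F$ then runs against the other three. It crosses each of them twice, giving six negative crossings, and the other six crossings are positive. Hence
\[
C(Fe_j)\simeq C(E_j)[6]\simeq C(e_jF),
\]
with a quantum shift which does not depend on $j$.
\end{example}

\section{The Khovanov cohomology of $L_3$}\label{sec:L3}

Draw $L_3$ as the closure of $\sigma_2F\sigma_1$, and put a basepoint on each of the four closing arcs. These give an action of
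\[
A=\Z[x_1,x_2,x_3,x_4]/\langle x_1^2,x_2^2,x_3^2,x_4^2\rangle.
\]
The first three basepoints lie on $T(3,4)$ and the fourth on the unknot. Smoothing the two crossings outside $F$ gives the closures of
\[
F,\qquad Fe_1,\qquad e_2F,\qquad e_2Fe_1,
\]
whose complexes we call $C_0$, $C_1$, $C_2$ and $C_{12}$. Thus $C(L_3)$ is the total complex of
\begin{equation}\label{eq:plus}
C_0\longrightarrow C_1\oplus C_2\longrightarrow C_{12}.
\end{equation}
The closure $L'$ of $\sigma_2^{-1}F\sigma_1^{-1}$ has the same four smoothings, and $C(L')$ is the total complex of
\begin{equation}\label{eq:minus}
C_{12}\longrightarrow C_1\oplus C_2\longrightarrow C_0.
\end{equation}
All of these maps are signed saddles, and they are $A$-linear. Define ideals of $A$ by
\[
I_1=\langle x_1-x_2,\ x_3-x_4\rangle,\qquad I_2=\langle x_2-x_3,\ x_1-x_4\rangle.
\]

\begin{lemma}\label{lem:pieces}
The complexes $C_1$, $C_2$ and $C_{12}$ have no cohomology above degree $8$, and
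\[
H^8(C_1)\cong A/I_1,\qquad H^8(C_2)\cong A/I_2,\qquad H^8(C_{12})\cong A/(I_1+I_2),
\]
with homogeneous generators. The generators $g_1$ and $g_2$ of the first two modules have the same quantum degree. Both saddles $C_j\to C_{12}$ are surjective on cohomology in every degree.
\end{lemma}

\begin{proof}
By Example \ref{ex:full} we may replace $Fe_1$ by $E_1$ and $e_2F$ by $E_2$, at the cost of a shift by $6$. The closure of $E_j$ consists of a crossingless circle through the basepoints $j$ and $j+1$, and the closure of $\sigma^2$, whose closing arcs carry the other two basepoints. Example \ref{ex:hopf} now gives the statements about $C_1$ and $C_2$.

The replacement of $Fe_1$ by $E_1$ takes place away from the saddle $C_1\to C_{12}$, and turns it into the merging of the crossingless circle with the Hopf diagram. This cochain map has a right inverse, which labels the circle by $1$. Its target is again a Hopf diagram, and in the top resolution all four basepoints lie on one circle. So the top cohomology of $C_{12}$ is $R\cong A/(I_1+I_2)$, in degree $8$. For the saddle $C_2\to C_{12}$, replace $e_2F$ by $E_2$ and argue in the same way.
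\end{proof}

\begin{lemma}\label{lem:twist}
For $i\geq8$ the saddles in \eqref{eq:minus} induce a surjection
\[
H^i(C_1)\oplus H^i(C_2)\longrightarrow H^i(C_0).
\]
In particular, $C_0$ has no cohomology above degree $8$.
\end{lemma}

\begin{proof}
Conjugating $F\sigma_1^{-1}\sigma_2^{-1}$ by the half twist, and using the standard expression $F=(\sigma_1\sigma_2)^3\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3$, we see that $L'$ is the closure of
\[
F\sigma_3^{-1}\sigma_2^{-1}=(\sigma_1\sigma_2)^3\sigma_3\sigma_2\sigma_1^2.
\]
A Markov move removes $\sigma_3$. Since $(\sigma_1\sigma_2)^3=(\sigma_1\sigma_2\sigma_1)^2$ is central among $3$-braids, what remains is conjugate to $(\sigma_1\sigma_2\sigma_1)^3$. So $\HK^i(L')=0$ for $i>6$ by Example \ref{ex:half}.

Our diagram of $L'$ has two negative crossings, so $\HK^\ast(L')$ is the cohomology of $C(L')[-2]$. This complex contains $C_0$, unshifted, as a subcomplex. The quotient $Q$ contains $(C_1\oplus C_2)[-1]$, with quotient $C_{12}[-2]$. We get exact sequences
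\begin{gather*}
H^i(C_1)\oplus H^i(C_2)\longrightarrow H^{i-1}(Q)\longrightarrow H^{i+1}(C_{12}),\\
H^{i-1}(Q)\longrightarrow H^i(C_0)\longrightarrow \HK^i(L').
\end{gather*}
For $i\geq8$ both groups on the right vanish. So both maps on the left are onto, and their composite is the map in the statement.
\end{proof}

\begin{lemma}\label{lem:main}
We have $\HK^i(L_3)=0$ for $i>9$, and $\HK^9(L_3)\cong R$, where $x_3$ acts as $X$ and $x_4$ acts as $3X$.
\end{lemma}

\begin{proof}
Let $P$ be the subcomplex of \eqref{eq:plus} formed by $C_1$, $C_2$ and $C_{12}$, so that the quotient is $C_0$. By Lemma \ref{lem:pieces} the map $H^i(C_1)\oplus H^i(C_2)\to H^i(C_{12})$ is onto for all $i$, so $H^{i+1}(P)$ is its kernel. In particular $P$ has no cohomology above degree $9$. With Lemma \ref{lem:twist} this proves the vanishing statement, and gives an exact sequence
\[
H^8(C_0)\stackrel{\partial}{\longrightarrow} K\longrightarrow \HK^9(L_3)\longrightarrow 0,\qquad K=H^9(P).
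\]
Each $g_j$ maps to a homogeneous generator of $A/(I_1+I_2)$, that is, to $\pm1$. After adjusting the signs of the $g_j$,
\begin{equation}\label{eq:K}
K=\ker\bigl(A/I_1\oplus A/I_2\to A/(I_1+I_2)\bigr)\cong A/(I_1\cap I_2),
\end{equation}
where the map is the difference of the projections, and the isomorphism is the Chinese remainder theorem. So $\HK^9(L_3)$ is a cyclic $A$-module.

The element $x_1-x_2+x_3-x_4$ lies in both $I_1$ and $I_2$, so it annihilates this module. Following the link from the first basepoint to the second, we pass seven crossings, six in $F$ and one outside. The same is true from the second to the third. Thus $x_1=-x_2=x_3$ on cohomology by \eqref{eq:slide}, and $\HK^9(L_3)$ is a quotient of
\[
A/\langle x_1+x_2,\ x_2+x_3,\ x_1-x_2+x_3-x_4\rangle\cong R,
\qquad x_3\mapsto X,\quad x_4\mapsto 3X.
\]
As $R$ is free abelian of rank $2$, it remains to show that $\HK^9(L_3)$ has rank at least $2$.

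Grade $K$ by polynomial degree. By \eqref{eq:K}, its constant part has rank $1$ and its linear part has rank $2+2-1=3$. By Lemma \ref{lem:twist}, the image of $\partial$ is generated over $A$ by the images of $g_1$ and $g_2$ under
\[
H^8(C_1)\oplus H^8(C_2)\longrightarrow H^8(C_0)\stackrel{\partial}{\longrightarrow}K\subset H^8(C_1)\oplus H^8(C_2).
\]
Each component of this map is a composite of two saddles, and so lowers the quantum degree by $2$. Since $g_1$ and $g_2$ have the same quantum degree, their two images lie in the linear part of $K$. The cokernel of $\partial$ therefore has rank at least $1+(3-2)=2$.
\end{proof}

At the other end of the complex we need only one of the basepoints. The cocycle used here is the familiar generator in degree $0$ of a positive diagram; compare \cite{Kho03}.

\begin{lemma}\label{lem:bottom}
Let $X$ act on $C(L_3)$ by $x_4$. Then $R$, placed in degree $0$, is a direct summand of $C(L_3)$ as a complex of $R$-modules.
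\end{lemma}

\begin{proof}
The resolution in degree $0$ has four circles, one through each basepoint, so its module is $A$. Each outgoing edge is, up to sign, a merge $A\to A/\langle x_j-x_{j+1}\rangle$, and all of these kill
\[
z=x_1x_2x_3-x_1x_2x_4+x_1x_3x_4-x_2x_3x_4.
\]
So $1\mapsto z$ defines an $R$-linear cochain map $R\to C(L_3)$. For a left inverse, take the coefficient of $x_1x_2x_3$ in degree $0$, viewed in $\Z[x_4]/\langle x_4^2\rangle=R$, and take zero in other degrees. This is a cochain map because $C(L_3)$ vanishes in degree $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the third basepoint of each copy of $L_3$ for the connected sum on its left, and the fourth for the connected sum on its right. All crossings are positive, so there are no homological shifts. We claim that $L_3^l$ has no cohomology above degree $9l+3$, and that
\[
\HK^{9l+3}(L_3^l)\cong R/\langle 2\cdot3^lX\rangle\cong\Z\oplus\Z/(2\cdot3^l)\Z,
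\]
where for $l\geq1$ the action of $X$ comes from the third basepoint of the first factor. For $l=0$ this is Example \ref{ex:hopf}. Lemmas \ref{lem:top} and \ref{lem:main} give the inductive step, because
\[
\HK^9(L_3)\otimes_R R/\langle cX\rangle\cong \HK^9(L_3)/c\,x_4\HK^9(L_3)\cong R/\langle 3cX\rangle
\]
for every integer $c$.

By Lemma \ref{lem:bottom} and \eqref{eq:sum}, the complex of abelian groups $C(L_3^{m})$ is a direct summand of $C(L_3^{m+1})\cong C(L_3)\otimes_RC(L_3^{m})$ for every $m\geq 0$. Hence $\HK^{9l+3}(L_3^l)$ is a direct summand of $\HK^{9l+3}(L_3^k)$ whenever $l\leq k$.
\end{proof}

\begin{remark}
The proof determines the top cohomology group of $L_3^k$ completely, including its $2$-torsion. The method of \cite{MS} gives more in another direction, since it locates additional copies of $\Z/3^l\Z$ in other homological degrees.
\end{remark}

\section{Other primes}

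The trefoil above serves to impose the relation $2X=0$ at one end of a chain of copies of $L_3$. A twist region can instead relate the two ends to each other. We use the standard complex of a $2$-strand twist \cite[\S6.2]{Kho00}: for $N\geq2$,
\begin{equation}\label{eq:twist}
C(\sigma^N)\simeq\Bigl(\,\mathrm{id}\longrightarrow e\xrightarrow{\,x_u-x_v\,}e\xrightarrow{\,x_u+x_v\,}\cdots\xrightarrow{\,x_u-(-1)^Nx_v\,}e\,\Bigr)
\end{equation}
in degrees $0$ to $N$, where $u$ and $v$ lie on the two arcs of the $1$-smoothing $e$.

\begin{proof}[Proof of Theorem \ref{thm:other}]
Draw $L_3$ so that the face between its third and fourth closing arcs is the outer face. Place $r$ copies in a row, and join the fourth basepoint of each to the third basepoint of the next by a connected sum. Call this unoriented diagram $D$. The third basepoint $u$ of the first copy and the fourth basepoint $v$ of the last copy both border the outer face. By Lemmas \ref{lem:top} and \ref{lem:main}, the top cohomology of $C(D)$ is $R$, in degree $9r$, with $x_u=X$ and $x_v=3^rX$.

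Push the arcs through $u$ and $v$ together across the outer face, so that they form a tangle $e$. Replace this tangle by $\sigma^N$ to get a diagram $D_N$. By \eqref{eq:twist}, $C(D_N)$ is homotopy equivalent to the total complex of
\[
C(D_0)\longrightarrow C(D)\longrightarrow\cdots\longrightarrow C(D),
\]
with $N$ copies of $C(D)$. Take $N>5r+1$. As $D_0$ has $14r$ crossings, $C(D_0)$ vanishes in degrees $9r+N-1$ and above. Since $C(D)$ has no cohomology above degree $9r$, the group $H^{9r+N}(C(D_N))$ is the cokernel of the last map on $H^{9r}(C(D))$. This is
\[
R/\langle (1-(-1)^N3^r)X\rangle\cong\Z\oplus\Z/(3^r-(-1)^N)\Z,
\]
and the two parities of $N$ give the two signs.

Let $\nu_p$ be the $p$-adic valuation. By the binomial theorem, $\nu_p(a^p-1)=\nu_p(a-1)+1$ if $p$ is odd and $a\equiv1\bmod p$, or if $p=2$ and $a\equiv1\bmod4$. We have $3^4-1=5\cdot16$ and $3^6-1=7\cdot104$, so for $p=5,7$ the choice $r=(p-1)p^{k-1}$ gives $\nu_p(3^r-1)=k$. For $p=2$ use $3-1$ and $3+1$ when $k=1,2$, and $3^{2^{k-2}}-1$ when $k\geq3$.
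\end{proof}

\begin{thebibliography}{MPS+}

\bibitem[BLS]{BLS} J.~A. Baldwin, A.~S. Levine, and S.~Sarkar, \emph{Khovanov homology and knot Floer homology for pointed links}, arXiv:1512.05422.

\bibitem[BN05]{BN05} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[BN07]{BN07} D.~Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications \textbf{16} (2007), 243--255.

\bibitem[Keg]{Keg} M.~Kegel, \emph{Every torsion appears in Khovanov homology}, arXiv:2612.28927.

\bibitem[Kho00]{Kho00} M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem[Kho03]{Kho03} M.~Khovanov, \emph{Patterns in knot cohomology, I}, Experiment. Math. \textbf{12} (2003), 365--374.

\bibitem[Kho04]{Kho04} M.~Khovanov, \emph{Crossingless matchings and the cohomology of $(n,n)$ Springer varieties}, Commun. Contemp. Math. \textbf{6} (2004), 561--577.

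\bibitem[MN]{MN} C.~Manolescu and I.~Neithalath, \emph{Skein lasagna modules for $2$-handlebodies}, J. Reine Angew. Math. \textbf{788} (2022), 37--76.

\bibitem[MPS+]{MPS} S.~Mukherjee, J.~H. Przytycki, M.~Silvero, X.~Wang, and S.~Y. Yang, \emph{Search for torsion in Khovanov homology}, arXiv:1701.04924.

\bibitem[MS]{MS} S.~Mukherjee and D.~Sch\"utz, \emph{Arbitrarily large torsion in Khovanov cohomology}, Quantum Topol. \textbf{12} (2021), 243--264.

\bibitem[Muk]{Muk} S.~Mukherjee, \emph{On odd torsion in even Khovanov homology}, arXiv:1906.06278.

\bibitem[Ren]{Ren} Q.~Ren, \emph{Lee filtration structure of torus links}, arXiv:2305.16089.

\bibitem[Roz]{Roz} L.~Rozansky, \emph{A categorification of the stable $SU(2)$ Witten--Reshetikhin--Turaev invariant of links in $S^2\times S^1$}, arXiv:1011.1958.

\bibitem[Sto]{Sto} M.~Sto\v{s}i\'c, \emph{Homology of torus links}, arXiv:math/0606656.

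\end{thebibliography}

\end{document}
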